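\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lU}{\underline{U}}
\newcommand{\lV}{\underline{V}}

\title{Limited Commitment without Regularity Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A leader commits to one set from a collection that covers her action space. Bizzotto, Hinnosaar and Vigier characterize the outcomes that such collections can generate, assuming scalar actions, a unique interior Cournot outcome, monotone externalities, and supermodular or submodular payoffs. We remove all four assumptions. With $d$-dimensional actions, every attainable outcome is certified by $d+1$ actions and is generated by a partition with at most $d+2$ elements. Both numbers are sharp. We also characterize the outcomes generated by convex sets. The Cournot lower bound for interval partitions fails for convex partitions in every dimension above one. From dimension three on, convex partitions generically reach every payoff above the worst one that convex covers reach. We apply the results to a multimarket duopoly.
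\end{abstract}

\section{Introduction}

A player who moves first can seldom tie her hands completely. She may sign a contract, install equipment, or file a plan with a regulator. Each of these steps rules out some later actions and leaves others open. \citet{BHV}, henceforth BHV, model this by means of a \emph{commitment structure}, a collection of sets that covers the leader's action space. The leader publicly picks one of the sets. She then chooses an action from it while a follower chooses his own. An outcome is \emph{plausible} if it arises in equilibrium under some commitment structure.

BHV work with scalar actions and give a complete treatment of commitment to intervals. Their description of all plausible outcomes (their Theorem 3) needs three further conditions: the Cournot outcome is unique and interior, externalities have a constant sign, and payoffs are supermodular or submodular. These conditions exclude coordination games with several equilibria and games with non-monotone best responses. The restriction to scalar actions excludes any firm that sells in two markets.

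The following example shows that a second market matters. An incumbent and an entrant compete in two separate markets. In each, a firm that sells $q$ against its rival's $q'$ earns $q(1-q')-\frac35q^2$. The Cournot profit is about $0.124$ per market. If there were only one market, then by BHV's theorem no commitment structure could push the incumbent's profit below $0.064$. Now give the incumbent two options. Under the first, she must sell at least as much in market 2 as in market 1, or else sell exactly $(1/3,0)$. The second option is the mirror image of the first. After the first option it is an equilibrium for her to sell $(1/3,0)$ and for the entrant to sell $(5/9,5/6)$: she earns $11/135\approx0.081$, and her best alternative yields $605/7776\approx 0.078$. By symmetry, the whole game has an equilibrium in which she earns $0.081$ from both markets together. This is less than the Cournot profit from one of them.

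We characterize the plausible outcomes with no regularity conditions and with actions of any dimension $d$. Say that an action $x$ \emph{deters} an action $z$ if the leader does not gain by switching from $x$ to $z$ when the follower expects $x$. An action is plausible if and only if there are $d+1$ actions, none of them better for the leader, that between them deter every action. As a result, partitions with at most $d+2$ elements generate all plausible outcomes. Neither number can be lowered. Under concavity, the leader's worst plausible payoff can be read off the coarse correlated equilibria of the simultaneous-move game.

In BHV's own model the characterization reduces to one inequality between two actions, and three options suffice, each a union of at most two intervals. BHV's formula is a special case. Their finding that only one of the options needs to be non-convex does not hold in general.

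We then turn to convex options. BHV show that interval partitions guarantee the leader her lowest Cournot payoff, although overlapping intervals may not. We extend their characterization for overlapping intervals to every dimension. The guarantee for partitions fails as soon as $d\ge2$. For $d\geq3$ we determine the outcomes of convex partitions in generic games, up to a single payoff level: requiring convex options to be disjoint is then no restriction at all. This equivalence is false for $d=2$, where we do not have a characterization for convex partitions.

Our application is a duopoly with many markets, for which we compute the limit of the leader's worst profit per market. With the payoffs above it is $14\%$ of the Cournot profit, against $52\%$ in a single market.

The closest paper is BHV, from which we take the model, the notion of an admissible pair, and the device that turns a cover into a partition. Particular commitment structures go back to \citet{Spence} and \citet{Saloner}. In \citet{BHR}, \citet{Renou} and \citet{DI}, players restrict their action sets as they please. \citet{Conitzer} studies the computation of equilibria when a leader can commit to a distribution over the elements of a given partition. Our application pools incentive constraints across markets, an idea due to \citet{BW}.

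Our tools also have a history. \citet{BKS} used a Helly-type argument to bound the support of optimal strategies in convex games. Coarse correlated equilibrium is due to \citet{MV}, and \citet{AFSZ} use a duality similar to ours for variational inequalities. Our convex partitions are built by the transfinite method with which \citet{CC} and \citet{JW} partition space into curves.

\section{The Model}

\subsection{Setup}

The leader's action space $\X\subset\R^d$ is compact and convex, with non-empty interior. The follower's action space $\Y$ is a compact metric space. Their payoffs $u(x,y)$ and $v(y,x)$ are continuous, and $u(\cdot,y)$ is quasi-concave for each $y$. The follower has a unique best response $R_F(x)$ to each $x$, so $R_F$ is continuous. We drop uniqueness in Subsection \ref{sub:mixed}.

A \emph{commitment structure} (CST) is a collection $K$ of non-empty subsets of $\X$ with union $\X$. In the game $G(K)$, the leader first selects $A\in K$ and the follower observes it. The players then simultaneously choose $x\in A$ and $y\in\Y$. \emph{Equilibrium} means subgame perfect equilibrium in pure strategies.

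The \emph{scalar model} is the case in which $\X=[\underline x,\overline x]$ and each $u(\cdot,y)$ is strictly quasi-concave. It contains the model of BHV.

\subsection{Definitions and Notation}

An outcome $(x,y)$, and with it the action $x$, is \emph{plausible} if it is an equilibrium outcome of some $G(K)$. It is \emph{C-plausible} if $K$ can be taken to consist of convex sets. A CST is \emph{simple} if it partitions $\X$ into convex sets, and the outcomes of simple CSTs are \emph{simply plausible}. For $d=1$ these two notions are BHV's I-plausibility and simple plausibility.

As in BHV, let
\[
U(x):=u\big(x,R_F(x)\big),\qquad \eta(z,x):=u\big(z,R_F(x)\big)-U(x).
\]
The \emph{lower contour set} of $x^*$ is $\{x:U(x)\le U(x^*)\}$. We say that $x$ \emph{deters} $z$ if $\eta(z,x)\le0$. Every action deters itself, and the \emph{Cournot actions} are those that deter all actions. The actions that $x$ fails to deter form the set
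\[
D(x):=\{z\in\X:\eta(z,x)>0\},
\]
which is convex and open relative to $\X$.

\subsection{A Family of Examples}

Several of our examples have the following form. Take continuous functions $h:\X\to\R$ and $g:\X\to\R^d$. Let $\Y=\X$ and
\begin{equation}\label{eq:family}
u(x,y)=h(y)+g(y)\cdot(x-y)-|x-y|^2,\qquad v(y,x)=-|y-x|^2,
\end{equation}
where $|\cdot|$ is the Euclidean norm. Each payoff is strictly concave in the player's own action, and
\[
R_F(x)=x,\qquad U=h,\qquad \eta(z,x)=g(x)\cdot(z-x)-|z-x|^2.
\]
We write $a^0,\dots,a^d$ for unit vectors in $\R^d$ that form a regular simplex. Thus $a^i\cdot a^j=-1/d$ for $i\ne j$. These vectors sum to zero, so every $z$ satisfies $a^i\cdot z\le0$ for some $i$.

\section{Preliminaries}\label{sec:prelim}

The following definition and lemma are BHV's. The lemma restates subgame perfection and does not depend on the dimension.

\begin{definition}
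Let $K$ be a CST and $\beta:K\to\X$. The pair $(K,\beta)$ is \emph{admissible} if, for each $A\in K$, the action $\beta(A)$ lies in $A$ and deters every action in $A$. It \emph{implements} $x^*$ if, in addition, $x^*$ maximizes $U$ over $\beta(K)$.
\end{definition}

\begin{lemma}\label{lem:BHV}
The pair $(x^*,y^*)$ is an equilibrium outcome of $G(K)$ if and only if $y^*=R_F(x^*)$ and $(K,\beta)$ implements $x^*$ for some $\beta$.
\end{lemma}

We then also say that $K$ implements $x^*$. By the lemma, it is enough to keep track of the leader's action.

Helly's theorem states that a finite family of convex subsets of $\R^d$ has a common point if every $d+1$ or fewer of its members do. It can fail for infinite families of open sets. The next lemma, proved in Appendix \ref{A:prelim}, supplies the version we need.

\begin{lemma}\label{lem:helly}
Let $E$ be a non-empty compact metric space, and let $P(e)\subset\R^d$ be convex for each $e\in E$. Suppose that $\{e:z\in P(e)\}$ is open for each $z$. If $\bigcap_{e\in E}P(e)=\varnothing$, then $P(e^0)\cap\dots\cap P(e^d)=\varnothing$ for some $e^0,\dots,e^d\in E$, not necessarily distinct.
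\end{lemma}

\section{General Commitment Structures}\label{sec:general}

This section characterizes the plausible outcomes. Proofs not given in the text are in Appendix \ref{A:general}. Define
\begin{equation}\label{eq:lU}
\lU:=\sup_{z\in\X}\ \min\{U(x): x\text{ deters }z\}.
\end{equation}
The minimum exists because the actions that deter $z$ form a compact set containing $z$.

\begin{theorem}\label{thm:main}
For any action $x^*$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $x^*$ is plausible;
\item[(ii)] $U(x^*)\ge\lU$;
\item[(iii)] the lower contour set of $x^*$ contains $d+1$ actions $x^0,\dots,x^d$, not necessarily distinct, with $D(x^0)\cap\dots\cap D(x^d)=\varnothing$;
\item[(iv)] $x^*$ is implemented by a partition of $\X$ with at most $d+2$ elements.
\end{enumerate}
For every $d$, neither $d+1$ nor $d+2$ can be lowered, even among games with strictly concave payoffs and a unique Cournot outcome.
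\end{theorem}

The equivalence is proved as follows. Suppose that $(K,\beta)$ implements $x^*$. Each $z$ lies in some $A\in K$. The action $\beta(A)$ deters $z$, and $U(\beta(A))\le U(x^*)$. So (i) implies (ii). Under (ii), the sets $D(x)$ have no common point as $x$ ranges over the lower contour set of $x^*$. That set is compact and $\eta$ is continuous, so Lemma \ref{lem:helly} gives (iii). Given (iii), assign each member of $\{x^*,x^0,\dots,x^d\}$ to itself, and assign every other action to the first $x^i$ that deters it. Group together the actions assigned to the same member, and let $\beta$ select that member. The resulting pair implements $x^*$, which gives (iv). Finally, (iv) implies (i). The example that proves sharpness is in the appendix.

Under concavity, the bound $\lU$ has a dual description. Call a probability distribution $\lambda$ on $\X$ \emph{obedient} if
\[
\int\eta(z,x)\,\lambda(dx)\le0\quad\text{for all }z\in\X.
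\]
Equivalently, drawing $x$ from $\lambda$ and playing $(x,R_F(x))$ is a coarse correlated equilibrium of the simultaneous-move game.

\begin{proposition}\label{prop:cce}
Suppose that each $u(\cdot,y)$ is concave. Then
\[
\lU=\min_{\lambda\text{ obedient}}\ \max_{x\in\operatorname{supp}\lambda}U(x),
\]
and the minimum is attained by a distribution on at most $d+1$ actions.
\end{proposition}

BHV's Proposition 3 gives a condition on the slopes of best responses under which commitment can hurt the leader. The next result gives a general test. Its necessary and sufficient conditions differ only in the strictness of one inequality.

\begin{proposition}\label{prop:hurt}
Suppose that each $u(\cdot,y)$ is strictly quasi-concave. Let $x^C$ be a Cournot action that is not a local minimizer of $U$. If $\lU<U(x^C)$, then some $x$ satisfies
\[
u\big(x^C,R_F(x)\big)\le U(x)<U(x^C).
\]
Conversely, if some $x$ satisfies both inequalities strictly, then $\lU<U(x^C)$.
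\end{proposition}

\subsection{Scalar Actions}

In the scalar model, write
\[
\{z\in\X:\eta(z,x)\ge0\}=[\gamma^-(x),\gamma^+(x)].
\]
By strict quasi-concavity, $\eta(z,x)>0$ whenever $\gamma^-(x)<z<\gamma^+(x)$. Hence $x$ is one of the two endpoints, and the endpoints coincide exactly when $x$ is a Cournot action.

\begin{theorem}\label{thm:scalar}
In the scalar model, an action $x^*$ is plausible if and only if its lower contour set contains actions $x'$ and $x''$ such that
\begin{equation}\label{eq:pair}
\gamma^+(x')\le\gamma^-(x'').
\end{equation}
Every plausible action is implemented by a partition with at most three elements, each a union of at most two intervals.
\end{theorem}

To see the idea, pick a cutoff between the two sides of \eqref{eq:pair}. One option imposes this cutoff as a floor but allows the exception $x'$. A second imposes it as a ceiling but allows the exception $x''$. In each case the follower expects the exception, and the deviations that would tempt the leader lie on the forbidden side of the cutoff. The two options cover $\X$, and neither pays more than a third option $\{x^*\}$.

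A single monotonicity property yields a closed form, however many Cournot outcomes there are.

\begin{corollary}\label{cor:closed}
In the scalar model, if $u(z,R_F(x))$ is non-decreasing in $x$ for every $z$, then $\lU=U\big(\min_x\gamma^+(x)\big)$. If it is non-increasing in $x$ for every $z$, then $\lU=U\big(\max_x\gamma^-(x)\big)$.
\end{corollary}

BHV's conditions on externalities and on supermodularity imply one of these two properties. Suppose it is the first, and that $x^C$ is the only Cournot action. Then $U$ increases on $[\underline x,x^C]$, and the corollary gives $\lU=\min\{U(\gamma^+(x)):\gamma^+(x)\le x^C\}$. This is their Theorem 3.

Under their conditions, BHV also show that partitions in which at most one element is not an interval generate all plausible outcomes (their Proposition 4). This part of their analysis does not extend.

\medskip\noindent\textbf{Example A.} Take the game in BHV's Example B, where $\X=\Y=[0,1]$, $v(y,x)=u(y,x)$, and
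\[
u(x,y)=xy+(1-x)(1-y)-\tfrac12\big(x-\tfrac12\big)^2-\tfrac32\big(y-\tfrac12\big)^2.
\]
With $s=|x-\frac12|$, we have $U(x)=\frac12-\frac52s^2$ for $s\le\frac14$ and $U(x)=\frac18+s-\frac12s^2$ for $s\ge\frac14$. So the minimizers of $U$ are $1/4$ and $3/4$. The first deters exactly $[1/4,1]$ and the second exactly $[0,3/4]$, so both are plausible. In a partition that implements either, the element containing $0$ must have $\beta=3/4$ and the element containing $1$ must have $\beta=1/4$. These two elements are disjoint, so neither is an interval.

\subsection{Several Followers and Mixed Strategies}\label{sub:mixed}

In this subsection only, there are finitely many followers, each with a compact metric action space and a continuous payoff. Their responses need not be unique. We consider two regimes: either all strategies are pure, or players may randomize in the second period. In the latter regime, CSTs consist of Borel sets.

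A \emph{continuation} $e=(\mu,\sigma)$ consists of a permitted second-period strategy $\mu$ of the leader and a permitted profile $\sigma$ of the followers, with two properties. First, $\sigma$ is a Nash equilibrium among the followers given $\mu$. Second, the expected payoff $u(\cdot,\sigma)$ is $\mu$-almost surely constant. Denote this constant by $U(e)$, and let $\eta(z,e):=u(z,\sigma)-U(e)$.

\begin{proposition}\label{prop:mixed}
Suppose that all strategies are pure, or that each $u(\cdot,y)$ is concave. A continuation $e^*$ is played on the path of a subgame perfect equilibrium of some $G(K)$ if and only if
\[
U(e^*)\ge\sup_{z\in\X}\ \inf\{U(e): e\text{ is a continuation and }\eta(z,e)\le0\},
\]
where $\inf\varnothing=+\infty$. In that case $K$ can be chosen to have at most $d+2$ elements.
\end{proposition}

\section{Convex Commitment Structures}\label{sec:convex}

We now require each of the leader's options to be convex. Proofs for this section are in Appendix \ref{A:convex}.

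\subsection{Convex Covers}

Say that $x$ \emph{blocks} $z$ if $x$ deters every action on the segment $[x,z]$, and let
\[
\lV:=\sup_{z\in\X}\ \min\{U(x):x\text{ blocks }z\}.
\]
We call the game \emph{smooth} if each $u(\cdot,y)$ is concave and differentiable, with a gradient $\nabla_1u$ that is continuous on $\X\times\Y$. In a smooth game, let $g(x):=\nabla_1u(x,R_F(x))$, which agrees with the notation in \eqref{eq:family}. Then $x$ blocks $z$ if and only if $g(x)\cdot(z-x)\le0$.

\begin{theorem}\label{thm:cover}
An action $x^*$ is C-plausible if and only if $U(x^*)\ge\lV$. This holds if and only if the lower contour set of $x^*$ has a subset of at most $d+1$ actions that between them block every action. In a smooth game, every C-plausible $x^*$ is implemented by a CST made up of $\{x^*\}$ and at most $d+1$ intersections of $\X$ with closed half-spaces.
\end{theorem}

In the scalar model, a Cournot action blocks everything. Any other action $x$ blocks exactly $[\underline x,x]$ or exactly $[x,\overline x]$, according to whether the leader is tempted upward or downward. Theorem \ref{thm:cover} then reduces to BHV's Theorem 2.

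\subsection{Simple Commitment Structures}

By BHV's Theorem 1, a simple CST in their model never leaves the leader with less than her lowest Cournot payoff. In any higher dimension, two options are enough to break this bound.

\medskip\noindent\textbf{Example B.} Let $d\ge2$ and let $\X$ be the unit ball. In \eqref{eq:family}, take $h(x)=-|x|^2$ and $g(x)=(-x_2,x_1,-x_3,\dots,-x_d)$. A Cournot action satisfies $g(x)\cdot(z-x)\le0$ for all $z\in\X$, so $|g(x)|\le g(x)\cdot x\le0$. Hence $0$ is the only Cournot action. It is also the only maximizer of $U$. Let
\[
A=\{x\in\X:x_2<0\}\cup\{x\in\X:x_2=0,\ x_1\ge0\}.
\]
Both $A$ and $\X\setminus A$ are convex. The action $(1,0,\dots,0)$ lies in $A$ and blocks all of it. The action $(-1,0,\dots,0)$ does the same for $\X\setminus A$. So this simple CST has an equilibrium in which the leader gets $-1$, the minimum of $U$.

\medskip

From dimension three on, convex partitions do nearly everything that convex covers do. To make this precise, we perturb the leader's costs. For $(\theta,\kappa)\in\R^d\times(0,\infty)$, the \emph{$(\theta,\kappa)$-perturbation} of a game replaces $u(x,y)$ with $u(x,y)+\theta\cdot x-\frac\kappa2|x|^2$.

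\begin{theorem}\label{thm:simple}
Consider a smooth game with $d\ge3$.
\begin{enumerate}
\item[(i)] Suppose that for each $z$ with $U(z)>U(x^*)$ there is an $x$ with $U(x)<U(x^*)$ and $g(x)\cdot(z-x)<0$. Then $x^*$ is simply plausible.
\item[(ii)] For Lebesgue-almost every $(\theta,\kappa)$, every action $x^*$ of the perturbed game satisfies
\[
U(x^*)>\lV\ \Longrightarrow\ x^*\text{ is simply plausible}\ \Longrightarrow\ U(x^*)\ge\lV,
\]
where $U$ and $\lV$ are computed in the perturbed game.
\end{enumerate}
\end{theorem}

The proof joins each action that the leader prefers to $x^*$ to a worse action that blocks it. The joining segments become the leader's options. With three dimensions there is enough room to keep them disjoint.

This construction uses the axiom of choice and uncountably many options. The next result shows that uncountably many options can be unavoidable, and that the restriction to $d\ge3$ is needed.

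\begin{proposition}\label{prop:limits}
For each $d\ge2$ there are a smooth game and an action $x^*$ with the following properties in every sufficiently small perturbation. We have $U(x^*)>\lV$, yet no simple CST with finitely or countably many elements implements $x^*$. If $d=2$, no simple CST implements $x^*$.
\end{proposition}

\section{Application}\label{sec:app}

Consider $d$ copies of BHV's duopoly. Let $r\in[0,1)$ measure returns to scale, and put $k:=2-r$. Each firm chooses a vector of quantities in $[0,2/k]^d$. Payoffs are
\[
u(x,y)=\sum_{j=1}^d\Big[x_j(1-y_j)-\frac k2x_j^2\Big],\qquad v(y,x)=u(y,x).
\]
The Cournot quantity in each market is $q^C=1/(k+1)$, and the Cournot profit per market is $\pi^C=\frac k2(q^C)^2$. Write $\lU_d$ for the bound \eqref{eq:lU}. By Theorem \ref{thm:main}, the plausible actions are those with $U(x)\ge\lU_d$.

\begin{proposition}\label{prop:markets}
\leavevmode
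\begin{enumerate}
\item[(i)] If $r\le2-\sqrt2$, then $\lU_d=d\,\pi^C$ for every $d$.
\item[(ii)] If $r>2-\sqrt2$, let $m^*$ be the smaller root of $(k-1+m)^2=rk^3m$. Then $0<m^*<q^C$ and
\[
\frac r2\,d\,m^*\le\lU_d\le\frac r2\,\lceil d\,m^*\rceil,
\]
where the first inequality holds for all $d$ and the second whenever $\lceil dm^*\rceil\le dq^C$. In particular, $\lU_d/d\to rm^*/2$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{A:app}. In the outcomes that give the upper bound, the leader is the only seller in a fraction close to $m^*$ of the markets and abandons the others. The example in the introduction has $r=4/5$. There $m^*\approx0.043$, and the worst profit per market tends to about $0.017$.

These losses require non-convex options. Each coordinate $g_j(x)$ depends only on $x_j$, decreases strictly, and vanishes at $q^C$. So the Cournot action is blocked only by itself, and Theorem \ref{thm:cover} shows that convex CSTs guarantee the leader $d\,\pi^C$.

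\section{Conclusion}

The plausible outcomes of a leader--follower game can be characterized without monotonicity, supermodularity or uniqueness of equilibrium. The dimension of the leader's action determines how many options are needed to generate them. It also determines whether convex partitions protect the leader, which they do in general only in dimension one.

Our characterizations for general CSTs and for convex covers are complete. For simple CSTs, the case $d=2$ remains open. When $d\ge3$, Theorem \ref{thm:simple} leaves undecided the payoff level $\lV$ itself and a null set of perturbations.

\newpage
\appendix

\section{Appendix of Section \ref{sec:prelim}}\label{A:prelim}

\begin{proof}[Proof of Lemma \ref{lem:helly}]
Suppose that for every $(e^0,\dots,e^d)\in E^{d+1}$ the sets $P(e^i)$ have a common point. By the openness assumption, the same point serves for all nearby tuples. As $E^{d+1}$ is compact, some finite set $F$ contains a common point for every tuple. The convex hulls of the sets $F\cap P(e)$, $e\in E$, form a finite family in which every $d+1$ or fewer members intersect. By Helly's theorem, they all share a point. The hull of $F\cap P(e)$ is contained in $P(e)$, so this point lies in every $P(e)$, a contradiction.
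\end{proof}

\section{Appendix of Section \ref{sec:general}}\label{A:general}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only sharpness remains to be shown. Let $\X$ be the ball of radius $2$ around the origin, and fix $x^*$ with $|x^*|=2$. In \eqref{eq:family}, let $g(x)=-|x|\,x$, and let $h(x)$ be the distance from $x$ to $B:=\{x^*,a^0,\dots,a^d\}$. The origin is a Cournot action. No other action is, since $g(x)\cdot(0-x)>0$ for $x\ne0$.

The lower contour set of $x^*$ is $B$, and
\[
\eta(z,a^i)=a^i\cdot z-|z|^2,\qquad \eta(z,x^*)=4-|z|^2.
\]
Every $z$ is deterred by some $a^i$, so $x^*$ is plausible. Let $z^j:=-a^j/(2d)$. Then $\eta(z^j,x^*)>0$, and $\eta(z^j,a^i)=1/(4d^2)>0$ for $i\ne j$. So $a^j$ is the only member of $B$ that deters $z^j$. Hence any list of actions as in (iii) contains all of $a^0,\dots,a^d$. Likewise, any pair $(K,\beta)$ that implements $x^*$ has $\beta(K)=B$, so $K$ has at least $d+2$ elements.
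\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cce}]
If $\lambda$ is obedient, each $z$ is deterred by some action in its support. Otherwise the integral of $\eta(z,\cdot)$ would be positive. So $\lU\le\max_{\operatorname{supp}\lambda}U$.

Conversely, each $z$ is deterred by a member of the compact set $\{x:U(x)\le\lU\}$. By Lemma \ref{lem:helly}, this set contains $x^0,\dots,x^d$ with $\min_i\eta(z,x^i)\le0$ for all $z$. The function $\sum_i\lambda_i\eta(z,x^i)$ is continuous, concave in $z$, and linear in the probability vector $\lambda$. The minimax theorem gives
\[
\min_\lambda\max_z\sum_i\lambda_i\eta(z,x^i)=\max_z\min_i\eta(z,x^i)\le0.
\]
A minimizing $\lambda$ is obedient, and $U\le\lU$ on its support.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hurt}]
For the first claim, take $z=x^C$ in \eqref{eq:lU}. For the second, we have $\eta(x^C,x)<0$, so $x$ deters every action in a relatively open neighborhood $N$ of $x^C$. By strict quasi-concavity, $\eta(\cdot,x^C)<0$ on the compact set $\X\setminus N$. So every $x'$ close enough to $x^C$ deters all of $\X\setminus N$. Since $x^C$ is not a local minimizer, we can choose such an $x'$ with $U(x')<U(x^C)$. Then $\lU\le\max\{U(x),U(x')\}<U(x^C)$.
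\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
Suppose first that the lower contour set of $x^*$ contains a Cournot action $x^C$. Then \eqref{eq:pair} holds with $x'=x''=x^C$. The partition $\{\X\}$ implements $x^*$ if $x^*=x^C$, and $\{\{x^*\},\X\setminus\{x^*\}\}$ does so otherwise. All claims hold in this case.

Now suppose that the lower contour set contains no Cournot action. For each $x$ in it, $D(x)$ is a relatively open interval with endpoints $\gamma^-(x)<\gamma^+(x)$, and it lies strictly on one side of $x$. Two such intervals are disjoint if and only if they can be labeled so that \eqref{eq:pair} holds. The first claim thus follows from Theorem \ref{thm:main}(iii).

To build the partition, take $x'$ and $x''$ in the lower contour set that satisfy \eqref{eq:pair}, with $x^*\in\{x',x''\}$ if this is possible. Let $m:=\gamma^+(x')$. Then $m$ is interior to $\X$, $x'\le m\le x''$, and $x'\ne x''$. Cut $\X$ at $m$ into a lower interval $\X'$ and an upper interval $\X''$, allocating $m$ so that $x'\in\X'$ and $x''\in\X''$. We have $D(x')\subset[\underline x,m)$ and $D(x'')\subset(m,\overline x]$. So $x'$ deters all of $\X''$, and $x''$ deters all of $\X'$.

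Let $B'$ consist of the actions in $\X'$ that lie strictly on the same side of $x'$ as $D(x')$, and let $A':=\X'\setminus B'$. Both are intervals, with $B'$ possibly empty. The action $x'$ lies in $A'$ and deters all of it. Split $\X''$ into $A''$ and $B''$ in the same way, using $x''$. Then
\[
\beta(A'\cup B'')=x',\qquad\beta(A''\cup B')=x''
\]
defines an admissible pair on a partition with two elements. If $x^*\in\{x',x''\}$, we are done.

Otherwise, by the choice of $x'$ and $x''$, the set $D(x^*)$ meets both $D(x')$ and $D(x'')$. Let $J$ be the one of the four intervals that contains $x^*$. Let $A^*$ consist of $x^*$ and the actions of $J$ on the side of $x^*$ opposite to $D(x^*)$. Then $x^*$ deters all of $A^*$, and both $A^*$ and $J\setminus A^*$ are intervals.

We claim that $x'\notin A^*$. If $x'\in A^*$, then $J=A'$. So $x^*$ lies on the side of $x'$ opposite to $D(x')$, while $x'$ lies on the side of $x^*$ opposite to $D(x^*)$. The segment between $x'$ and $x^*$ then separates $D(x')$ from $D(x^*)$, a contradiction. Likewise $x''\notin A^*$. We can therefore detach $A^*$ as a third element and set $\beta(A^*)=x^*$. The resulting pair implements $x^*$.
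\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
The second case follows from the first by reversing the order on $\X$, so we treat the first. Since $\gamma^+(x)=\sup(\{x\}\cup D(x))$ and $\eta$ is continuous, $\gamma^+$ is lower semicontinuous. Similarly, $\gamma^-$ is upper semicontinuous. Let $\hat x$ minimize $\gamma^+$, and let $\hat z:=\gamma^+(\hat x)\ge\hat x$.

Every $x<\hat z$ has $\gamma^+(x)\ge\hat z>x$, and therefore $\gamma^-(x)=x$. By upper semicontinuity, $\gamma^-(\hat z)=\hat z$; this is trivially true also when $\hat z=\underline x$. So $(x',x'')=(\hat x,\hat z)$ satisfies \eqref{eq:pair}. Moreover, $U(\hat x)\le u(\hat z,R_F(\hat x))\le U(\hat z)$. Hence $\hat z$ is plausible, and $\lU\le U(\hat z)$.

For the reverse inequality, take $z$ with $z<\hat z$ or $z=\underline x$. No $x<z$ deters $z$, because $z$ lies strictly between $x$ and $\gamma^+(x)$. If $x\ge z$ deters $z$, then $U(x)\ge u(z,R_F(x))\ge U(z)$. So $\lU\ge U(z)$. By continuity, $\lU\ge U(\hat z)$.
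\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mixed}]
In a subgame perfect equilibrium, the play after each $A\in K$ is a continuation $e$ with $\eta(\cdot,e)\le0$ on $A$. If $e^*$ is on the path, then $U(e)\le U(e^*)$. Since $K$ covers $\X$, the inequality is necessary.

Now assume the inequality. Give mixed strategies the topology of weak convergence. The followers' equilibrium conditions are closed. So is the requirement that $u(\cdot,\sigma)$ have zero variance under $\mu$. The continuations therefore form a compact metrizable space in either regime, and $U$ and $\eta$ are continuous. Let $E:=\{e:U(e)\le U(e^*)\}$ and $C(e):=\{z\in\X:\eta(z,e)\le0\}$. The infima in the statement are attained, so the closed sets $C(e)$, $e\in E$, cover $\X$. Their complements in $\X$ are convex. By Lemma \ref{lem:helly}, some $C(e^0),\dots,C(e^d)$ cover $\X$.

Let $K:=\{C(e^*),C(e^0),\dots,C(e^d)\}$. Every continuation $e=(\mu,\sigma)$ has $\mu(C(e))=1$ and is a Nash equilibrium of the subgame after $C(e)$. Prescribe $e^*$ after $C(e^*)$, and a corresponding $e^i$ after each other element of $K$. Choosing $C(e^*)$ is then optimal for the leader.
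\end{proof}

\section{Appendix of Section \ref{sec:convex}}\label{A:convex}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
The actions that block a given $z$ form a closed set containing $z$, so the minimum in the definition of $\lV$ exists. If $(K,\beta)$ is admissible and $A\in K$ is convex, then $\beta(A)$ blocks every action in $A$. So a C-plausible $x^*$ satisfies $U(x^*)\ge\lV$.

Conversely, let $U(x^*)\ge\lV$. Let $K$ consist of all segments $[x,z]$ such that $x$ blocks $z$ and $U(x)\le U(x^*)$. These segments cover $\X$, and they include $\{x^*\}$. On each of them let $\beta$ select such an endpoint $x$. This pair implements $x^*$.

The set of actions that $x$ does not block is
\[
P(x):=\X\cap\{x+\tau(w-x):\tau\ge1,\ w\in D(x)\}.
\]
It is convex. Indeed, a convex combination of $\tau_1(w^1-x)$ and $\tau_2(w^2-x)$ equals $\tau(w-x)$, where $\tau$ lies between $\tau_1$ and $\tau_2$ and $w\in[w^1,w^2]$. Lemma \ref{lem:helly}, applied to the lower contour set of $x^*$, gives the second equivalence.

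In a smooth game, let $x^0,\dots,x^d$ be the resulting actions. Take the sets $\{z\in\X:g(x^i)\cdot(z-x^i)\le0\}$, each with a corresponding $x^i$ as the value of $\beta$, and add $\{x^*\}$. This pair implements $x^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
(i) Let $\mathfrak c$ be the cardinality of the continuum. Fewer than $\mathfrak c$ hyperplanes cannot cover a ball. To see this, let $w$ be its center. The curve $s\mapsto w+(s,s^2,\dots,s^d)$ has $\mathfrak c$ points in the ball and at most $d$ points in each hyperplane.

Well-order $Z:=\{z:U(z)>U(x^*)\}$ so that every element has fewer than $\mathfrak c$ predecessors. We construct disjoint elements of $K$ by transfinite recursion, starting with $\{x^*\}$ and adding at most one segment for each $z\in Z$.

If $z$ belongs to an element already constructed, add nothing. Otherwise, each existing element is a point or a segment. As $d\ge3$, it lies in a hyperplane through $z$. Choose one such hyperplane for each existing element, so that fewer than $\mathfrak c$ are chosen. The set
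\[
\{x\in\X:U(x)<U(x^*),\ g(x)\cdot(z-x)<0\}
\]
is non-empty and relatively open. Since $\X$ is convex with non-empty interior, this set contains a ball. It therefore contains an $x$ that lies in none of the chosen hyperplanes. The segment $[x,z]$ meets each of them only at $z$, and $z$ belongs to no existing element. So $[x,z]$ is disjoint from all existing elements. Add it to $K$ with $\beta([x,z])=x$. This respects admissibility because $x$ blocks $z$.

When the recursion ends, $Z$ is covered. Make each uncovered action a singleton. We obtain a simple CST and an admissible pair with $x^*\in\beta(K)$ and $U\le U(x^*)$ on $\beta(K)$.

\medskip
(ii) The second implication follows from Theorem \ref{thm:cover}. For the first, write $p=(\theta,\kappa)$ and use a subscript $p$ for the perturbed game. The perturbation leaves $R_F$ unchanged, so
\[
U_p(x)=U(x)+\theta\cdot x-\tfrac\kappa2|x|^2,\qquad g_p(x)=g(x)+\theta-\kappa x.
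\]
For rational $q$, let $F_q:=\{p:\lV_p\le q\}$. This set is closed in the parameter space. Indeed, suppose that $p_n\to p$ with $p_n\in F_q$, and fix $z$. There are actions $x^n$ with $U_{p_n}(x^n)\le q$ and $g_{p_n}(x^n)\cdot(z-x^n)\le0$. Any limit point of these actions has the same two properties at $p$.

Suppose that the first implication fails at $p$ for some $x^*$, and let $t:=U_p(x^*)>\lV_p$. By (i), there is a $z$ with $U_p(z)>t$ and
\[
g_p(x)\cdot(z-x)\ge0\quad\text{whenever }U_p(x)<t.
\]
Pick a rational $q\in(\lV_p,t)$, so that $p\in F_q$. Pick $\delta>0$ such that $|z-x|\ge\delta$ whenever $U_p(x)<t$. Consider parameters
\[
p'=p+\varepsilon(w,1),\qquad w\in\R^d,\quad |w-z|<\delta,\quad 0<\varepsilon<\varepsilon_0,
\]
where $\varepsilon_0$ is small enough that $|U_{p'}-U_p|<t-q$ on $\X$ for all of them. If $U_p(x)<t$, then
\[
g_{p'}(x)\cdot(z-x)\ge\varepsilon\,(w-x)\cdot(z-x)\ge\varepsilon\,|z-x|\,\big(|z-x|-|w-z|\big)>0.
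\]
So any $x$ that blocks $z$ at $p'$ has $U_p(x)\ge t$, and hence $U_{p'}(x)>q$. Thus $p'\notin F_q$.

These parameters $p'$ fill a truncated open cone with apex $p$. Hence $p$ is a point of $F_q$ at which $F_q$ does not have density one. By Lebesgue's density theorem, such points form a null set. Taking the union over rational $q$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limits}]
Let $\X$ be the ball of radius $3d$ around the origin. In \eqref{eq:family}, take $g(x)=x$ and $h(x)=\min_i|x-a^i|$. Let $z^i:=-2d\,a^i$, and let $N_i$ be the closed ball of radius $1/2$ around $z^i$. In the unperturbed game,
\begin{align*}
\min_i\, g(a^i)\cdot(z-a^i)&\le-1&&\text{for all }z\in\X,\\
g(a^j)\cdot(z-a^j)&\ge1/2&&\text{for all }z\in N_i\text{ and }j\ne i.
\end{align*}
Fix a small $\varepsilon>0$ and an action $x^*$ with $h(x^*)=\varepsilon/2$. By uniform continuity, the following hold in every sufficiently small perturbation:
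\begin{enumerate}
\item[(a)] every action is blocked by some $a^i$, and so $\lV\le\max_iU(a^i)<U(x^*)$;
\item[(b)] every action in the lower contour set of $x^*$ is within $\varepsilon$ of some $a^j$;
\item[(c)] if $j\ne i$, no action within $\varepsilon$ of $a^j$ blocks an action in $N_i$.
\end{enumerate}
Suppose that $K$ is simple and that $(K,\beta)$ implements $x^*$. By (b) and (c), each $A\in K$ that meets $N_i$ satisfies $|\beta(A)-a^i|\le\varepsilon$. In particular, no element of $K$ meets both $N_0$ and $N_1$.

Let $d=2$, and let $A_i$ be the element containing $z^i$. The segments $[z^0,a^0]$ and $[z^1,a^1]$ cross transversally at the origin, which is interior to both. For small $\varepsilon$, the segments $[z^0,\beta(A_0)]\subset A_0$ and $[z^1,\beta(A_1)]\subset A_1$ therefore cross as well. This contradicts $A_0\cap A_1=\varnothing$.

Now let $d\ge2$ be arbitrary and let $K$ be at most countable. Put $s:=1/(2d+1)$, so that $sz^i+(1-s)a^i=0$. An element $A$ that meets $N_i$ contains the convex set
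\[
s\,(A\cap N_i)+(1-s)\,\beta(A).
\]
This set has volume $s^d\operatorname{vol}(A\cap N_i)$ and lies within $s/2+\varepsilon$ of the origin. The sets obtained from different elements are disjoint. Summing over the elements that meet $N_0$ or $N_1$ gives $2(s/2)^d\le(s/2+\varepsilon)^d$. This is false for small $\varepsilon$.
\end{proof}

\section{Appendix of Section \ref{sec:app}}\label{A:app}

\begin{proof}[Proof of Proposition \ref{prop:markets}]
Note that $1<k\le2$. In each market, the follower's response to $q$ is $R(q)=\max\{1-q,0\}/k$. The leader then earns $\pi(q):=q(1-R(q))-kq^2/2$. This function decreases for $q\ge1$, and
\[
\pi(q)=\Big(1-\frac1k\Big)q+\Big(\frac1k-\frac k2\Big)q^2\quad\text{for }q\in[0,1].
\]
So $\pi(0)=0$ and $\pi(1)=r/2$. On $[0,1]$, $\pi$ is concave if $r\le2-\sqrt2$ and strictly convex otherwise. For $m\in[0,1]$, the leader's best profit in one market against $R(m)$ is
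\[
\psi(m):=\frac{(k-1+m)^2}{2k^3}.
\]
The function $\psi$ is increasing and convex. It satisfies $\psi\ge\pi$ on $[0,1]$, with equality only at $q^C$.

Let $\lambda$ be obedient. Draw $x$ from $\lambda$, and independently draw a market $j$ uniformly at random. Put $\xi:=\min\{x_j,1\}$ and $m:=\mathbb E\,\xi$. Then $\mathbb E\,R(x_j)=R(m)$. Obedience, applied to the deviations that set the same quantity in every market, gives the first inequality in
\begin{equation}\label{eq:avg}
\psi(m)\le\frac1d\int U\,d\lambda=\mathbb E\,\pi(x_j)\le\mathbb E\,\pi(\xi).
\end{equation}

(i) By concavity, \eqref{eq:avg} gives $\psi(m)\le\pi(m)$. So $m=q^C$, and $\int U\,d\lambda\ge d\,\psi(q^C)=d\,\pi^C$. Proposition \ref{prop:cce} yields $\lU_d\ge d\,\pi^C$. Equality holds because the Cournot outcome is plausible.

(ii) The equation that defines $m^*$ is $\psi(m)=rm/2$. We have $\psi(0)>0$. Strict convexity of $\pi$ gives $\psi(q^C)=\pi(q^C)<rq^C/2$. Hence $m^*\in(0,q^C)$. Moreover, $\psi(m)\le rm/2$ holds on $[m^*,q^C]$ and fails for $m<m^*$.

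By convexity, $\mathbb E\,\pi(\xi)\le rm/2$. So \eqref{eq:avg} forces $m\ge m^*$, and then $\int U\,d\lambda\ge d\,\psi(m^*)=rdm^*/2$. The lower bound follows from Proposition \ref{prop:cce}.

For the upper bound, let $n:=\lceil dm^*\rceil\le dq^C$. Let $\lambda$ be uniform on the vectors in $\{0,1\}^d$ with exactly $n$ ones. Each of them has $U=rn/2$. The follower's expected quantity in every market is $R(n/d)$, so any fixed deviation earns at most $d\,\psi(n/d)\le rn/2$. Thus $\lambda$ is obedient, and Proposition \ref{prop:cce} gives $\lU_d\le rn/2$. Since $m^*<q^C$, the condition $n\le dq^C$ holds for all large $d$, and the limit follows.
\end{proof}

\end{document}
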